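# On the zeta value at zero for boundary problems of mixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeley's expansion of the resolvent trace of an elliptic boundary problem requires the spectral parameter to have a single weight relative to differentiation. This fails for Douglis–Nirenberg systems, and for boundary conditions of dynamic, Wentzell or Stefan type. We consider strongly elliptic differential systems of arbitrary mixed orders, with boundary conditions that may contain the eigenvalue and are elliptic in the sense of the Newton polygon.

We show that the resolvent trace has a complete expansion with local coefficients. The zeta function can have double poles, but it is always regular at zero, so the determinant exists. Its value at zero is given by noncommutative residues attached to the vertices of the polygon, in a formula extending Scott's. The value is independent of the spectral cut, which gives the regularity of the eta function at zero. Coercive variational problems satisfy the hypotheses automatically.

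## Introduction

Let $B$ be the realization of an elliptic differential boundary problem of order $m$ on a smooth compact $n$-dimensional manifold $X$ with boundary $X'$. When the problem is parameter-elliptic in a sector $V$, Seeley [S2] showed that for $N>n/m$,
$$
\operatorname{Tr}(B-\lambda)^{-N}\sim\sum_{j\ge0}c_j(-\lambda)^{\frac{n-j}m-N},\qquad \lambda\to\infty\text{ in }V. \tag{0.1}
$$
Hence $\zeta(B,s)$ extends meromorphically and is regular at $0$, and the determinant $e^{-\zeta'(B,0)}$ is defined. The coefficient $C_0(B)=c_n$ equals $\zeta(B,0)$ plus the algebraic multiplicity $\nu_0$ of the eigenvalue $0$.

More is known for an operator $P$ on a closed manifold. Wodzicki [W] proved that $C_0(P)$ does not depend on $V$; for selfadjoint $P$ this amounts to the regularity of the eta function at $0$. Scott [Sc] proved that
$$
C_0(P)=-\tfrac1m\operatorname{res}(\log P). \tag{0.2}
$$
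Grubb [G2] derived (0.2) from the resolvent alone and obtained a version for boundary problems, which Gaarde and Grubb [GG] developed further.

In all these results, $\lambda$ competes with $\xi$ at the single frequency $|\xi|\approx|\lambda|^{1/m}$. Many problems have several such frequencies. This happens for systems coupling equations of different orders. It also happens for the equation $\Delta_Xu=\lambda u$ under each of the conditions
$$
\partial_\nu u=\lambda\beta u;\qquad \partial_\nu u+\Delta_{X'}u=0;\qquad u=\Delta_{X'}\varphi,\ \ \partial_\nu u=\lambda\varphi. \tag{0.3}
$$
These are the dynamic condition, the Wentzell condition, and the linearized Stefan condition with surface tension. (Laplacians are nonnegative and $\nu$ is the exterior normal.)

The solvability theory of such problems rests on the Newton polygon; see [DMV], [DV], [DPZ], [DK]. Their spectral theory is less complete. Kozhevnikov [K] treats mixed order systems on closed manifolds by block diagonalization. With a boundary there are leading eigenvalue asymptotics, e.g. [F], [BF], and heat trace calculations in flat models [BKKN]. To our knowledge, neither a complete trace expansion nor the existence of $\zeta(0)$ has been established in general. The parameter-dependent calculi of [G1] and [GS] give $\lambda$ one weight.

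We study the problem
$$
Au=\lambda u\ \text{ in }X,\qquad T(u,\varphi)=\lambda T'(u,\varphi)\ \text{ on }X'. \tag{0.4}
$$
Here $A$ is a strongly elliptic Douglis–Nirenberg system, $T$ and $T'$ are differential boundary operators of any orders, and $\varphi$ is an optional unknown on $X'$. Reduction to the boundary gives a pseudodifferential operator ($\psi$do) $M_\lambda$. Our hypothesis is that $M_\lambda$ is uniformly an isomorphism between Sobolev spaces with Newton polygon weights. The main result, Theorem 4.1, has three parts.

**(I)** The eigenvalues satisfy, for large $N$ and some integer $L$,
$$
\sum_i(\lambda_i-\lambda)^{-N}\sim\sum_{j\ge-j_0}\bigl(c_j+c_j'\log(-\lambda)\bigr)(-\lambda)^{-N-j/L}, \tag{0.5}
$$
with local coefficients. Moreover $c_0'=0$, so the zeta function is regular at zero.

**(II)** Let $|\lambda|^{a_1},\dots,|\lambda|^{a_k}$, $a_1<\dots<a_k$, be the critical frequencies. The coefficient $C_0=c_0$ is
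$$
C_0=C_0(A_{\mathrm D})-\sum_{v=1}^ka_v(\rho_v-\rho_{v-1}),\qquad\rho_0=0. \tag{0.6}
$$
Here $\rho_v$ is the residue of the logarithm of the expansion of $M_\lambda$ at the $v$'th vertex of the polygon. The Dirichlet value $C_0(A_{\mathrm D})$ has a residue formula of its own, (3.7).

**(III)** $C_0$ is the same in all sectors where the hypothesis holds with the same weights.

Logarithms do occur in (0.5): for the Wentzell condition in dimension three, the zeta function has a double pole at $\frac12$. So $c_0'=0$ cannot be read off from the form of the expansion.

As in [G2], the complex powers of the problem are never constructed. Section 1 sets up a symbol class with several scales and shows that the logarithmic coefficients of traces are sums of residues. In Section 2 we deduce (I)–(III) for families on a closed manifold, by showing that $c_0'$ is a homotopy invariant. Section 3 treats the Dirichlet problem for $A$, and Section 4 the general problem. Section 5 contains the variational problems and the examples (0.3).

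Strong ellipticity of $A$ is used throughout. In particular, (III) does not address the question in [GG] about cuts that separate the spectrum of the interior symbol.

## 1. Symbols with several scales

Let $Y$ be a closed manifold of dimension $d\ge1$. We consider operators between hermitian bundles over $Y$, depending on a parameter $r\ge r_0$, where $r_0$ is enlarged whenever convenient. Fix rational numbers $0<a_1<\dots<a_k$. We call $\mu_v=r^{a_v}$ the *scales*, and set
$$
\delta_v=a_{v+1}-a_v\ \text{ for }v<k,\qquad\delta_k=-a_k. \tag{1.1}
$$

Write $a_1=q/2p$ with positive integers $p,q$, and let $\kappa=(|\xi|^{2p}+r^q)^{1/2p}$. Denote by $S^\sigma$ the symbols satisfying
$$
|\partial_x^\beta\partial_\xi^\alpha(r\partial_r)^jf|\le C_{\alpha\beta j}\,\kappa^{\sigma-|\alpha|},
$$
locally uniformly in $x$. They have the usual calculus with parameter $\mu_1$ [Sh, §9]. In particular, operators with symbol in $S^{-\sigma}$, $\sigma\ge0$, have $L_2$-norm $O(\mu_1^{-\sigma})$.

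We cover the $(\xi,r)$-space by zones, each with its own coordinates:
$$
\begin{aligned}
Z_0&:\ |\xi|\le2\mu_1, && \xi/\mu_1,\quad z=r^{-1/L};\\
Z_v&:\ \mu_v\le|\xi|\le2\mu_{v+1}\ \ (0<v<k), && \xi/|\xi|,\quad y=(\mu_v/|\xi|)^{1/L},\quad z=(|\xi|/\mu_{v+1})^{1/L};\\
Z_k&:\ |\xi|\ge\mu_k, && \xi/|\xi|,\quad y=(\mu_k/|\xi|)^{1/L},\quad z=r^{-1/L}.
\end{aligned}
$$
The zones are closed by including $y=0$ and $z=0$. We take the integer $L$ so divisible that the rational powers of $r$ that occur, and for $v\ge1$ those of $|\xi|$, are *monomials* $y^iz^j$ with $i,j\in\mathbb Z$.

Let $\mathcal M$ be the class of functions $f(x,\xi,r)$ with the following two properties.

1. For some $L$, $f$ is in each zone a monomial times a function that is $C^\infty$ in $x$ and in the coordinates of the closed zone.
2. In the resulting expansion of $f$ for $|\xi|\to\infty$ with $r$ fixed, the coefficients are polynomials in $r$.

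Where two zones overlap, their small coordinates are positive rational powers of each other, up to smooth positive factors. Hence $\mathcal M$ is independent of the constants used to delimit the zones, and is invariant under coordinate changes in $Y$. It only grows when scales are added. It is an algebra, stable under $\partial_x$, $\partial_\xi$ and $\partial_r$. It contains the polynomials in $(\xi,r)$, and also $(|\xi|_x^{2p}+r^q)^s$ for rational $s$ when $q/2p$ is one of the $a_v$, as is seen by factoring out the dominant term in each zone.

Every $f\in\mathcal M$ is $O(\kappa^\sigma)$ for some $\sigma$. In this class a pointwise bound implies all the symbol estimates.

**Lemma 1.1.** *Let $f\in\mathcal M$ be $O(\kappa^\sigma)$, $\sigma\in\mathbb Q$. Then $\kappa^{-\sigma}f$ is smooth in each closed zone, and $f\in S^\sigma$. If $f$ and $f^{-1}$ are bounded, then $f^{-1}\in\mathcal M$.*

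*Proof.* If $F$ is smooth and $y^{-i}z^{-j}F$ is bounded, Taylor's formula shows that $y^{-i}z^{-j}F$ is smooth. The vector fields $\kappa\partial_\xi$ and $r\partial_r$ are smooth in each closed zone, so the symbol estimates follow. In the last statement, $f^{-1}$ is smooth in the closed zones. The leading coefficient of $f$ for $|\xi|\to\infty$ is a bounded polynomial in $r$, hence independent of $r$. Therefore $f^{-1}$ has property 2. ∎

Let $\Psi(Y)$ consist of the parameter-dependent $\psi$do's whose local symbols lie in $\mathcal M+S^{-J}$ for every $J$, with $L$ independent of $J$. By the composition formula it is an algebra. We say that a family depends *smoothly* on further parameters when these can be included among the $x$-variables in the definitions. All constructions below preserve such dependence.

Let $\Delta=\nabla^*\nabla+I$ in a given bundle. A *weight* is an operator that is diagonal with respect to a splitting of the bundle, each entry being a finite product of factors
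$$
(\Delta^p+r^q)^s,\qquad s\in\mathbb Q,\quad q/2p\in\{a_1,\dots,a_k\}. \tag{1.2}
$$
The symbol terms of (1.2) are polynomials in $\xi$ times powers of $|\xi|_x^{2p}+r^q$, so weights belong to $\Psi(Y)$.

Sums of scalar weights are equivalent to weights, after adding scales. Indeed, the logarithm of such a sum is, up to a bounded term, piecewise linear in $(\log|\xi|,\log r)$. It is independent of $\xi$ for small $\xi$ and of $r$ for large $\xi$, so it is a combination of functions $\max\{\log|\xi|,a\log r\}$. In the language of Newton polygons, the scales correspond to edges, and $Z_v$ is where the $v$'th vertex dominates.

We call $P\in\Psi(Y)$, acting between bundles of equal rank, *elliptic* if there are weights $W,W'$ such that
$$
P^0=W'PW^{-1}\ \text{ and its inverse are bounded in }L_2,\text{ uniformly for large }r. \tag{1.3}
$$

The parts of the closed zones where $r=\infty$ fit together to a bundle $Y_\infty$ of closed balls over $Y$. A fibre consists of the compactified $\xi/\mu_1$-space, followed by the shells $0\le|\xi|/\mu_v\le\infty$, $v=2,\dots,k$. By Lemma 1.1, an element of $\Psi(Y)$ with bounded symbol has a continuous *limit symbol* on $Y_\infty$.

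**Lemma 1.2.** *Condition (1.3) holds if and only if $P^0$ has bounded symbol and invertible limit symbol. In that case $P^{-1}\in\Psi(Y)$. Moreover, if $g$ is the bundle isomorphism given by the limit symbol at $\xi=0$, then $g^{-1}P^0$ is joined to $I$ by a polygonal path of operators with bounded symbol and invertible limit symbol.*

*Proof.* Let the symbol $f$ of $P^0$ lie in $S^\sigma$, $\sigma\ge0$. With $h=\kappa(\xi_0,r)$ and $\psi\in C_0^\infty$, let
$$
u=h^{d/4}e^{ix\cdot\xi_0}\psi(h^{1/2}(x-x_0)).
$$
The usual freezing of coefficients gives $\|(P^0-f(x_0,\xi_0,r))u\|=O(h^{\sigma-1/2})$. So if $P^0$ is uniformly bounded, $f=O(1+\kappa^{\sigma-1/2})$. Lemma 1.1 then lowers $\sigma$ to $\max\{0,\sigma-\frac12\}$, and iteration gives $f\in S^0$. The same test shows that a uniform lower bound for $P^0$ gives one for $f$.

Conversely, if the limit symbol is invertible, $f^{-1}$ is bounded for large $r$ by compactness. By Lemma 1.1 the parametrix construction stays in $\Psi(Y)$. Its error is smoothing and $O(r^{-\infty})$, so it yields the inverse.

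The scalar limit symbols form a selfadjoint algebra that separates the points of $Y_\infty$, as one sees using cutoff functions of $|\xi|/\mu_v$. So limit symbols are dense among the continuous sections. Contracting the balls joins the limit symbol of $g^{-1}P^0$ to $I$ through invertible sections. A sufficiently close polygonal approximation gives the path. ∎

For $1\le v\le k$, Taylor expansion of the symbol of $P\in\Psi(Y)$ at the corner $y=z=0$ of $Z_v$ gives a formal series
$$
P_v=\sum_\alpha r^\alpha P_{v,\alpha}, \tag{1.4}
$$
the *expansion at the vertex $v$*. Each $P_{v,\alpha}$ is a polyhomogeneous $\psi$do modulo smoothing operators, with degrees in $\frac1L\mathbb Z$ after increasing $L$.

The series whose exponents of $y$ and $z$ are bounded below form an algebra $\mathcal A_v$, and $P\mapsto P_v$ is a homomorphism. We set
$$
\operatorname{res}_vP=\operatorname{res}P_{v,0}.
$$
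As usual, $\operatorname{res}$ is $(2\pi)^{-d}$ times the integral over $S^*Y$ of the trace of the symbol term of degree $-d$. Each homogeneous term of a product in $\mathcal A_v$ is a finite sum, so $\operatorname{res}_v$ is a trace on $\mathcal A_v$.

Suppose $P$ has symbol in $S^\sigma$. By property 2, $\partial_r^NP$ has order at most $\sigma-N/a_k$ for fixed $r$. Following Melrose [M2], we define $\overline{\operatorname{Tr}}\,P$, modulo polynomials in $r$, by
$$
\partial_r^N\,\overline{\operatorname{Tr}}\,P=\operatorname{Tr}\partial_r^NP\quad\text{for large }N.
$$
By Leibniz' formula it vanishes on commutators. For a domain $X\subset Y$, we write $\overline{\operatorname{Tr}}_X$, $\operatorname{res}_X$ and $\operatorname{res}_{X,v}$ when the densities are integrated over $X$ only.

**Proposition 1.3.** *For $P\in\Psi(Y)$ there is an expansion*
$$
\overline{\operatorname{Tr}}_XP\sim\sum_\alpha(b_\alpha+b'_\alpha\log r)\,r^\alpha,\qquad b_\alpha'=\sum_{v=1}^k\delta_v\operatorname{res}_XP_{v,\alpha}, \tag{1.5}
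$$
*where $\alpha$ runs through a decreasing arithmetic progression of rational numbers. The coefficients are determined locally by the symbol modulo $S^{-\infty}$ (the $b_\alpha$ with $\alpha=0,1,2,\dots$ are undefined). The expansion can be differentiated in $r$ and in smooth parameters.*

*Proof.* In local coordinates, $\overline{\operatorname{Tr}}_XP$ is represented by the constant term, for $R\to\infty$, in the integral of the symbol over $|\xi|\le R$. A remainder in $S^{-J}$ contributes $O(\mu_1^{d-J})$, so it suffices to consider $f\in\mathcal M$. We split $f$ according to the zones by cutoff functions of $|\xi|/\mu_v$.

In $Z_0$, Taylor expansion in $z$ gives pure powers of $r$.

In $Z_v$ with $0<v<k$, we have $yz=\varepsilon$, where $\varepsilon=r^{-\delta_v/L}$. After integration in $x$ and $\xi/|\xi|$, the contribution is $L\varepsilon^{-l}I(\varepsilon)$ for some integer $l$, with
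$$
I(\varepsilon)=\int_0^\infty G(y,\varepsilon/y)\,\frac{dy}y,\qquad G\in C_0^\infty([0,\infty)^2).
$$
The Mellin transform of $I$ is $\iint(yz)^{s-1}G\,dy\,dz$. Integration by parts shows that it is meromorphic and rapidly decreasing in vertical strips. Its poles lie at $s=-j$ and are at most double, and the coefficient of $(s+j)^{-2}$ is the Taylor coefficient $G_{jj}$ of $y^jz^j$. Hence
$$
I(\varepsilon)\sim\sum_j(e_j-G_{jj}\log\varepsilon)\,\varepsilon^j.
$$
The diagonal Taylor terms are exactly the terms of degree $-d$ in $\xi$ in (1.4). Since $-L\log\varepsilon=\delta_v\log r$, we obtain the $v$'th summand of $b'_\alpha$.

In $Z_k$ we substitute $\xi=\mu_k\eta$ and integrate over $|\eta|\le R/\mu_k$. The term of degree $-d$ produces $\log(R/\mu_k)$, and so contributes $-a_k\log r$ times its residue. The rest of the constant term is a power of $r$ times a smooth function of $z$.

Derivatives of $P$ have expansions of the same kind, which proves the last statement. ∎

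The calculation in $Z_v$ is an instance of the singular asymptotics lemma of Brüning and Seeley [BS], or of Melrose's push-forward theorem [M1]. The essential point for us is that $\log r$ occurs only to the first power.

## 2. The residue of logarithm formula on closed manifolds

For elliptic $P\in\Psi(Y)$, let
$$
\Phi_P=\overline{\operatorname{Tr}}(P^{-1}\partial_rP).
$$
Denote by $C_0(P)$ the coefficient of $r^{-1}$ in its expansion, and by $C_{-1}(P)$ that of $r^{-1}\log r$. The trace property gives
$$
\Phi_{PP'}=\Phi_P+\Phi_{P'},\qquad \partial_t\Phi_{P_t}=\partial_r\,\overline{\operatorname{Tr}}(P_t^{-1}\partial_tP_t). \tag{2.1}
$$

We next define the residue of the logarithm at a vertex. Let $\mathcal A_v^0\subset\mathcal A_v$ consist of the series without negative powers of $y$ and $z$. Such a series is invertible in $\mathcal A_v^0$ exactly when its *principal part*, the value at $y=z=0$, is invertible on $S^*Y$.

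**Lemma 2.1.** *For a piecewise smooth loop $U_t$ of invertible elements of $\mathcal A_v^0$,*
$$
\oint\operatorname{res}_v(U_t^{-1}\partial_tU_t)\,dt=0.
$$

*Proof.* Since $\operatorname{res}_v$ is a trace, the integral is homotopy invariant, and additive under products and direct sums. We may assume that $U_0=I$ and that the bundle is trivial. Loops with the same principal part are linearly homotopic. So the integral defines a homomorphism on $\pi_1(GL_\infty(C^\infty(S^*Y)))$.

By Bott periodicity, this group is generated by the loops $I+(e^{2\pi it}-1)\pi_0$, where $\pi_0$ is an idempotent matrix function on $S^*Y$. Choose a classical $\psi$do projection $\Pi$ of order $0$ with principal symbol $\pi_0$. The integral over $I+(e^{2\pi it}-1)\Pi$ is $2\pi i\operatorname{res}\Pi$. This is zero by Wodzicki's theorem that the residue of such a projection vanishes [W, 7.12]; see also [BL]. ∎

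For $U$ connected to $I$ by a path $U_t$ of invertible elements, we can therefore set
$$
\operatorname{res}_v\log U=\int_0^1\operatorname{res}_v(U_t^{-1}\partial_tU_t)\,dt. \tag{2.2}
$$
Without the parameter $r$, this is the logarithm of Wodzicki's residue determinant; cf. [Sc], [LP].

For a factor (1.2), the leading term at the vertex $v$ is $\Delta^{ps}$ if $a_v\ge q/2p$, and $r^{qs}$ otherwise. We accordingly define its $\rho_v$ as $ps\operatorname{res}(\log\Delta)$ in the first case and $0$ in the second, and extend $\rho_v$ additively to weights. For elliptic $P$ we set
$$
\rho_v(P)=\operatorname{res}_v\log(g^{-1}P_v^0)+\rho_v(W)-\rho_v(W'). \tag{2.3}
$$

**Theorem 2.2.** *For elliptic $P\in\Psi(Y)$ one has $C_{-1}(P)=0$ and, with $\rho_0=0$,*
$$
C_0(P)=\sum_{v=1}^k\delta_v\rho_v(P)=-\sum_{v=1}^ka_v\bigl(\rho_v(P)-\rho_{v-1}(P)\bigr). \tag{2.4}
$$

*Proof.* By (2.1) it suffices to treat $g^{-1}P^0$ and the factors (1.2).

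Let $P_t$ be the path from $I$ to $g^{-1}P^0$ in Lemma 1.2, and apply Proposition 1.3 to the second formula in (2.1). The derivative of an expansion (1.5) contains no term $r^{-1}\log r$, and its coefficient of $r^{-1}$ is $b_0'$. Thus
$$
\partial_tC_{-1}(P_t)=0,\qquad\partial_tC_0(P_t)=\sum_v\delta_v\operatorname{res}_v(P_t^{-1}\partial_tP_t).
$$
Since $\Phi_I=0$, integration in $t$ proves the assertions for $g^{-1}P^0$.

For $W=(\Delta^p+r^q)^s$ we have $W^{-1}\partial_rW=sq\,r^{q-1}(\Delta^p+r^q)^{-1}$. The classical formulas (0.1) and (0.2) for $\Delta^p$ give $C_{-1}(W)=0$ and $C_0(W)=-\frac{sq}2\operatorname{res}(\log\Delta)$. This is (2.4), because the $\delta_v$ with $a_v\ge q/2p$ add up to $-q/2p$. ∎

**Remark 2.3.** In the scalar examples below, $P_v=h\,r^\alpha P'(I+G)$. Here $h$ is a constant times a nowhere zero real function, $P'$ is a classical $\psi$do with principal symbol $|\xi|^m$, and $G\in\mathcal A_v^0$ has principal part zero. The multiplicativity of the residue determinant [Sc] then gives
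$$
\rho_v(P)=\operatorname{res}(\log P')+\sum_{j\ge1}\frac{(-1)^{j-1}}j\operatorname{res}_vG^j, \tag{2.5}
$$
where the sum is finite. The lower terms of the weights do not contribute, since the logarithmic series for each factor (1.2) has only positive or only negative powers of $r$.

Now let $\lambda=-re^{i\theta}$. We can compare two rays even when ellipticity fails between them.

**Theorem 2.4.** *Let $P(\theta)\in\Psi(Y)$ depend smoothly on $\theta\in[\theta_1,\theta_2]$ and be holomorphic in $\lambda$. If $P(\theta_1)$ and $P(\theta_2)$ are elliptic with the same weights, they have the same $\rho_v$, and hence the same $C_0$.*

*Proof.* We may take $\theta_1=0$. Let $\tau_\theta$ be the automorphism $r^\alpha\mapsto e^{i\alpha\theta}r^\alpha$ of $\mathcal A_v$. Holomorphy means that $\partial_\theta P=ir\partial_rP$, so $P_v(\theta)=\tau_\theta P_v(0)$. Set
$$
U_\theta=W_v'P_v(\theta)W_v^{-1}=\bigl[W'_v\,\tau_\theta(W_v')^{-1}\bigr]\,\tau_\theta(U_0)\,\bigl[\tau_\theta(W_v)W_v^{-1}\bigr].
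$$
All three factors are invertible in $\mathcal A_v^0$. Hence $U_\theta$ is so for *every* $\theta$. Moreover,
$$
\operatorname{res}_v(U_\theta^{-1}\partial_\theta U_\theta)=i\operatorname{res}_v\bigl(P_v(\theta)^{-1}r\partial_rP_v(\theta)\bigr). \tag{2.6}
$$

We claim that this is zero. The right-hand side is additive under products, so it is enough to consider $U_\theta$ and the factors (1.2) in place of $P_v(\theta)$. For (1.2) we get the residue of a constant. For $U_\theta$, write $U_\theta=U'(I+G)$, with $U'$ independent of $r$ and $G$ of principal part zero. We get $\operatorname{res}_v(r\partial_r\log(I+G))$, which vanishes because $r\partial_r$ annihilates the coefficient of $r^0$.

It remains to compare the isomorphisms $g$. At $\xi=0$ the symbols of the entries of $W$ and $W'$ are asymptotic to powers $r^{s_j}$ and $r^{s_i'}$. So on an elliptic ray, $g_{ij}$ is the coefficient of $r^{s_j-s_i'}$ in the symbol of $P_{ij}$ at $\xi=0$. By holomorphy this coefficient is $e^{i\theta(s_j-s_i')}g_{ij}(0)$, and these entries define isomorphisms $g_\theta$ for all $\theta$.

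The integral in (2.2) along the path $g_\theta^{-1}U_\theta$ is thus zero, and Lemma 2.1 gives the result. ∎

## 3. The Dirichlet problem for systems of mixed order

Let $n\ge2$ and $E=\bigoplus E_i$. Let $A=(A_{ij})$ be a differential operator in $E$ over $X$, with $A_{ij}$ of order at most $m_i+m_j$ for positive integers $m_i$. We assume that its Douglis–Nirenberg principal symbol $A^0$ satisfies
$$
\operatorname{Re}\langle A^0(x,\xi)w,w\rangle\ge c_*\sum_i|\xi|^{2m_i}|w_i|^2,\qquad c_*>0. \tag{3.1}
$$
The numbers $\langle A^0w,w\rangle$ then lie in a sector $|\arg|\le\theta_0<\frac\pi2$, with $\theta_0=0$ when $A^0$ is hermitian. From now on $\lambda=-re^{i\theta}$, with $\theta$ in a compact subinterval of $|\theta|<\pi-\theta_0$. The numbers $1/2m_i$ are included among the $a_v$.

Write $A=J^*cJ$, where $Ju=(\nabla^lu_i)_{l\le m_i}$ and $c$ is a bundle endomorphism. Extend everything to the double $\widetilde X$, preserving (3.1), with an arbitrarily small increase of $\theta_0$. By Gårding's inequality there is an angle $\omega$ such that on $\widetilde X$, for large $r$,
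$$
\operatorname{Re}e^{i\omega}((A-\lambda)u,u)\ge c_*'\|u\|_r^2,\qquad\|u\|_r^2=\sum_i\bigl(\|u_i\|_{H^{m_i}}^2+r\|u_i\|^2\bigr). \tag{3.2}
$$
So $Q=(A-\lambda)^{-1}$ exists on $\widetilde X$. Let $\gamma u=(\nabla_\nu^lu_i|_{X'})_{l<m_i}$ be the Dirichlet data.

**Lemma 3.1.** *One has $Q\in\Psi(\widetilde X)$. For every differential trace operator $T$, taking boundary values from $X$, one has $TQ\gamma^*\in\Psi(X')$.*

*Proof.* Let $w=\operatorname{diag}(|\xi|^{2m_i}+r)^{1/2}$. By (3.1), $w^{-1}(A^0-\lambda)w^{-1}$ and its inverse are bounded. The lower order terms of $A$, normalized in the same way, lie in $S^{-1}$. The usual recursion therefore gives the symbol of $Q$, modulo any $S^{-J}$, as a polynomial in $(\xi,\lambda)$ divided by a power of $D=\det(A^0-\lambda)$. With $N_i=\operatorname{rank}E_i$, we have for real $\xi$
$$
|D|\asymp\prod_i(|\xi|^{2m_i}+r)^{N_i}. \tag{3.3}
$$
By Lemma 1.1, $Q\in\Psi(\widetilde X)$.

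The symbol of $TQ\gamma^*$ is found by integration in $\xi_n$, as for the Calderón projector [S1]. A remainder in $S^{-J}$ gives a symbol in $S^{C-J}$, with $C$ fixed. The rational part gives integrals
$$
f(x',\xi',r)=\oint F\,D^{-l}\,d\xi_n,
$$
where $F$ is a polynomial and the contour surrounds the roots of $D$ in the upper half-plane. We must show that $f\in\mathcal M$.

Property 1 is local in the closed zones for $(\xi',r)$, and is clear where $r$ and $\xi'$ are finite. Fix any other point $o$ of $Z_v$. Let $\ell_0=|\xi'|$ if $v\ge1$, and $\ell_0=\mu_1$ if $v=0$. Let $\ell_1<\dots<\ell_h$ be the scales $\mu$ for which $\ell_0/\mu$ vanishes at $o$. Near $o$, each $r^{1/2m_i}$ is either $O(\ell_0)$ or one of $\ell_1,\dots,\ell_h$. Put $n_{-1}=0$ and
$$
n_j=\sum\bigl\{2m_iN_i:\ r^{1/2m_i}=O(\ell_j)\bigr\}.
$$

Substitute $\xi_n=\ell_j\tau$ in $D$, and divide by a monomial comparable to $\prod(\ell_j^{2m_i}+r)^{N_i}$. By (3.3), the resulting polynomial $D_j(\tau)$ has bounded, hence smooth, coefficients near $o$. Passing to the limit in (3.3), we see that at $o$ it has degree $n_j$, a zero of order $n_{j-1}$ at $\tau=0$, and no other real zeros.

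Since $n_h$ is the degree of $D$ in $\xi_n$, the nonzero roots of $D_0,\dots,D_h$ at $o$ account, by Rouché's theorem, for all the roots of $D$ nearby. Thus the contour can be replaced by curves $\ell_j\Gamma_j$, $0\le j\le h$, with $\Gamma_j$ fixed in the open upper half-plane. On each curve the integrand is a monomial times a smooth function. This proves property 1.

For fixed $r$ and large $\xi'$, one curve of size $|\xi'|$ suffices. Expansion of $D^{-l}$ in powers of $\lambda$ on it gives property 2. ∎

Let $W_\gamma$ be the weight with entries $(\Delta^{m_i}+r)^{(m_i-l-1/2)/2m_i}$, $l<m_i$. By the trace theorem with parameter [AV], $W_\gamma\gamma$ is uniformly bounded from the norm $\|\cdot\|_r$ to $L_2(X')$, and has a uniformly bounded right inverse.

Consider $S=\gamma Q\gamma^*$. For $u=Q\gamma^*\psi$, (3.2) gives
$$
|(\psi,S\psi)|=|((A-\lambda)u,u)|\asymp\|u\|_r^2\asymp\|W_\gamma^{-1}\psi\|^2.
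$$
So $W_\gamma SW_\gamma$ is uniformly bounded and invertible, and $S^{-1}\in\Psi(X')$ by Lemma 1.2. Let $\chi$ be the characteristic function of $X$. The Poisson operator and the resolvent of the Dirichlet realization $A_{\mathrm D}$ are
$$
K=\chi Q\gamma^*S^{-1},\qquad R^{\mathrm D}=\chi(Q-Q\gamma^*S^{-1}\gamma Q)\chi. \tag{3.4}
$$
We have shown:

**Lemma 3.2.** *For every differential trace operator $T$, $TK\in\Psi(X')$.*

Define the Dirichlet-to-Neumann operator $\Lambda$ by
$$
(\Lambda\psi,\gamma u)=(cJK\psi,Ju)_X-\lambda(K\psi,u)_X\quad\text{for all }u.
$$
By Green's formula it has the form $TK$, so $\Lambda\in\Psi(X')$.

Let $\Lambda_b$ be the derivative of $\Lambda$ when $c$ is varied in the direction $b$. It lies in $\Psi(X')$ by smooth dependence. Choosing $u=Q^*\gamma^*S^{*-1}\psi'$, which solves the adjoint equation in $X$, we find
$$
\Lambda_b=S^{-1}\gamma QJ^*\chi bJQ\gamma^*S^{-1}.
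$$
Together with (3.4) and a cyclic permutation, this gives for large $N$
$$
\operatorname{Tr}\partial_\lambda^N(bJR^{\mathrm D}J^*)=\partial_\lambda^N\Omega(b),\qquad
\Omega(b)=\overline{\operatorname{Tr}}_X(bJQJ^*)-\overline{\operatorname{Tr}}(S\Lambda_b). \tag{3.5}
$$
The permutation is allowed because each $\lambda$-derivative gains a fixed amount of regularity, so that every term in Leibniz' formula is trace-class.

Let $\Phi_{\mathrm D}=\Omega(b_0)$, where $b_0$ is the projection on the undifferentiated components, so that $J^*b_0J=I$. Then
$$
\operatorname{Tr}(R^{\mathrm D})^N=\frac{\partial_\lambda^{N-1}}{(N-1)!}\,\Phi_{\mathrm D}. \tag{3.6}
$$

Finally, let $A_t=J^*((1-t)I+tc)J$ for $0\le t\le1$, with associated operators $Q_t$, $S_t$, $\Lambda_t$. The $A_t$ satisfy (3.1) with the same $\theta_0$. The operator $A_0=\operatorname{diag}(P_i)$ is a direct sum of operators $P_i$ of the single orders $2m_i$.

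**Theorem 3.3.** *For large $N$, $\operatorname{Tr}(A_{\mathrm D}-\lambda)^{-N}$ has an expansion (0.5) with local coefficients and $c_0'=0$. The coefficient $c_0$ is*
$$
\begin{aligned}
C_0(A_{\mathrm D})={}&\sum_iC_0(P_{i,\mathrm D})\\
&+\sum_{v=1}^k\delta_v\int_0^1\Bigl[\operatorname{res}_{X,v}\bigl((c-I)JQ_tJ^*\bigr)-\operatorname{res}_v(S_t\,\partial_t\Lambda_t)\Bigr]dt.
\end{aligned}\tag{3.7}
$$

*Proof.* By Proposition 1.3, $\Omega(b)$ has an expansion in $r^\alpha$ and $r^\alpha\log r$, smooth in $\theta$ and $t$. The equation $\partial_\theta=ir\partial_r$ holds termwise. So this is an expansion in $(-\lambda)^\alpha$ and $(-\lambda)^\alpha\log(-\lambda)$ with coefficients independent of $\theta$, and (3.6) gives (0.5).

The number $c_0'$ is the coefficient of $(-\lambda)^{-1}\log(-\lambda)$ in $\Phi_{\mathrm D}$. When it vanishes, $c_0$ is the coefficient of $(-\lambda)^{-1}$.

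Since $\partial_tR^{\mathrm D}=-R^{\mathrm D}J^*(c-I)JR^{\mathrm D}$ and $(R^{\mathrm D})^2=\partial_\lambda R^{\mathrm D}$, (3.5) implies
$$
\partial_t\Phi_{\mathrm D}=-\partial_\lambda\Omega(c-I)\quad\text{modulo polynomials}.
$$
As in Theorem 2.2, it follows that $\partial_tc_0'=0$. At $t=0$, (0.1) applies to each $P_{i,\mathrm D}$, so $c_0'=0$ for all $t$. Then $\partial_tc_0$ is the coefficient of $\log(-\lambda)$ in $\Omega(c-I)$. Inserting its value from (1.5) and integrating, we get (3.7). ∎

The terms $C_0(P_{i,\mathrm D})$ belong to problems of a single order, and are expressed by residues in [G2, Sect. 5] and [GG].

## 4. General boundary conditions

Consider the problem (0.4). The unknown $\varphi$ is a section of a bundle $F$ over $X'$, possibly zero. The operators $T$ and $T'$ map $\mathcal D=C^\infty(X,E)\oplus C^\infty(X',F)$ to sections of a bundle of rank $\sum m_iN_i+\operatorname{rank}F$. Set
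$$
\mathcal K(\psi,\varphi)=(K\psi,\varphi),\qquad M_\lambda=(T-\lambda T')\mathcal K. \tag{4.1}
$$
By Lemma 3.2, $M_\lambda\in\Psi(X')$ on all the rays considered in Section 3.

Let $V$ be a closed sector of such rays, with nonempty interior. We call the problem **elliptic in $V$** if $M_\lambda$ satisfies (1.3) uniformly on the rays of $V$, for some weights $W,W'$. By Lemma 1.2 this is a condition on the symbol of $M_\lambda$, that is, a Lopatinskii condition with weights.

The eigenvalues $\lambda_i$ are the values of $\lambda$ for which (0.4) has a nonzero smooth solution. They are counted with their algebraic multiplicities as eigenvalues of a linear pencil.

**Theorem 4.1.** *Let $A$ satisfy (3.1), and let the problem (0.4) be elliptic in $V$.*

*1° The eigenvalues are discrete and of finite multiplicity, and only finitely many lie in $V$. For large $N$ they satisfy (0.5) in $V$, with local coefficients and $c_0'=0$.*

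*2° The function $\zeta(s)=\sum_{\lambda_i\ne0}\lambda_i^{-s}$, defined with a cut in the interior of $V$, extends meromorphically to $\mathbb C$. Its poles are at most double and lie in $\frac1L\mathbb Z$. It is regular at $0$, and*
$$
\zeta(0)+\nu_0=c_0=C_0(A_{\mathrm D})-\sum_{v=1}^ka_v\bigl(\rho_v(M)-\rho_{v-1}(M)\bigr). \tag{4.2}
$$

*3° If the problem is elliptic with the same weights in a second sector, the two cuts give the same $\zeta(0)$. In particular, suppose that this holds around the two imaginary half-axes and that the eigenvalues are real. Then $\eta(s)=\sum_{\lambda_i\ne0}\operatorname{sign}\lambda_i\,|\lambda_i|^{-s}$ is meromorphic and regular at $0$.*

*Proof.* Write the problem as $\mathcal Bw=\lambda\mathcal Ew$, where $w=(u,\varphi)$, $\mathcal Bw=(Au,Tw)$ and $\mathcal Ew=(u,T'w)$. For large $\lambda\in V$, $M_\lambda$ is bijective on smooth sections, and hence so is $\mathcal B-\lambda\mathcal E$. Let $R^{\mathrm D}$ act on $\mathcal D$ by $(u,\varphi)\mapsto(R^{\mathrm D}u,0)$. Then $R=(\mathcal B-\lambda\mathcal E)^{-1}\mathcal E$ is given by
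$$
R=R^{\mathrm D}+\mathcal KM_\lambda^{-1}\bigl(T'-(T-\lambda T')R^{\mathrm D}\bigr). \tag{4.3}
$$
It satisfies $\partial_\lambda R=R^2$, so $R^N=\partial_\lambda^{N-1}R/(N-1)!$.

Consider the spaces $\mathcal H^s=\bigoplus H^{s-m_i}(X,E_i)\oplus H^s(X',F)$ for large $s$. By elliptic regularity for the Dirichlet problem [ADN], $R^{\mathrm D}$ maps $\mathcal H^s$ into $\mathcal H^{s+2}$. Also $\partial_\lambda\mathcal K=R^{\mathrm D}\mathcal K$, and $\partial_\lambda^jM_\lambda^{-1}$ has order at most $C-j/a_k$. Thus each factor in (4.3) loses at most a fixed number of derivatives, and each differentiation in $\lambda$ gains a fixed positive amount. For large $N$, every term in Leibniz' formula for $R^N$ is therefore trace-class in $\mathcal H^s$ and maps it into $\mathcal H^{s+1}$, for all large $s$.

It follows that the root spaces of $R^N$ for nonzero eigenvalues lie in $\mathcal D$. They are finite-dimensional and invariant under $R$, whose nonzero eigenvalues are the numbers $(\lambda_i-\lambda)^{-1}$. Lidskii's theorem gives
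$$
\operatorname{Tr}R^N=\sum_i(\lambda_i-\lambda)^{-N},
$$
with absolute convergence.

We now reduce the trace to the boundary, in the manner of [BFK]. Since
$$
\bigl(T'-(T-\lambda T')R^{\mathrm D}\bigr)\mathcal K=-\partial_\lambda M_\lambda,
$$
cyclic permutation in each Leibniz term gives
$$
\operatorname{Tr}R^N=\frac{\partial_\lambda^{N-1}}{(N-1)!}\Bigl[\Phi_{\mathrm D}-\overline{\operatorname{Tr}}(M_\lambda^{-1}\partial_\lambda M_\lambda)\Bigr]
=\frac{\partial_\lambda^{N-1}}{(N-1)!}\bigl[\Phi_{\mathrm D}+e^{-i\theta}\Phi_M\bigr]. \tag{4.4}
$$
Proposition 1.3, Theorem 2.2 and Theorem 3.3 now give 1° and the formula for $c_0$.

For 2°, let the cut be the ray $\lambda=-re^{i\theta}$. Omit the eigenvalue $0$ and the finitely many eigenvalues in $V$; each omitted eigenvalue lowers $c_0$ by $1$. For the remaining ones, with $\operatorname{Re}s$ large and $N>\operatorname{Re}s$,
$$
\sum(e^{-i\theta}\lambda_i)^{-s}=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty r^{N-s-1}\sum(e^{-i\theta}\lambda_i+r)^{-N}\,dr.
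$$
By (0.5), the integral continues meromorphically, with at most double poles at $s=-j/L$. Since $c_0'=0$, the pole at $0$ is at most simple, and it is cancelled by $1/\Gamma(s)$. Restoring the omitted nonzero eigenvalues, we obtain (4.2).

For 3°, the family $M_\lambda$ is holomorphic and belongs to $\Psi(X')$ on all rays between the two sectors. So Theorem 2.4 applies, while $C_0(A_{\mathrm D})$ is independent of $\theta$.

When the eigenvalues are real, let $\zeta_\pm(s)$ be the sums of $|\lambda_i|^{-s}$ over the positive and the negative ones. The two cuts give the functions $\zeta_++e^{\pm i\pi s}\zeta_-$. Their difference $2i\sin(\pi s)\zeta_-(s)$ vanishes at $0$, so $\zeta_-$ is regular there. Hence so are $\zeta_+$ and $\eta=\zeta_+-\zeta_-$. ∎

## 5. Variational problems and examples

For problems defined by coercive forms, ellipticity need not be checked separately.

Split the components of $\gamma u$ into two groups, $\gamma u=(\gamma'u,\gamma''u)$. Assume that $\mathfrak a(u,w)=(cJu,Jw)_X$ satisfies Gårding's inequality on
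$$
\Bigl\{u\in\bigoplus H^{m_i}(X,E_i):\ \gamma'u=0\Bigr\}.
$$
Assign an integer $l_\iota\ge0$ to each component $\psi_\iota$ of $\gamma''u$. Let $C$ be a differential system on $X'$ with orders at most $l_\iota+l_{\iota'}$, satisfying Gårding's inequality on $\bigoplus H^{l_\iota}(X')$. Let $\beta=\operatorname{diag}(\beta_\iota)$, where each endomorphism $\beta_\iota$ is positive definite or identically zero. Consider the problem
$$
\mathfrak a(u,w)+(C\gamma''u,\gamma''w)=\lambda\bigl[(u,w)+(\beta\gamma''u,\gamma''w)\bigr], \tag{5.1}
$$
for $u$ and all test sections $w$ with $\gamma'u=\gamma'w=0$. No relation between the $m_i$ and the $l_\iota$ is assumed.

**Corollary 5.1.** *The problem (5.1) is elliptic in a sector containing the closed left half-plane. Its zeta function is therefore regular at $0$ and satisfies (4.2), and its determinant exists. The heat trace $\sum e^{-t\lambda_i}$ has a complete expansion in terms $t^{j/L}$ and $t^{j/L}\log t$, with constant term $c_0$ and no term $t^0\log t$.*

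*Proof.* By Green's formula, (5.1) has the form (0.4). The operator $M_\lambda$ is block triangular, with diagonal blocks $I$ and
$$
M''=\Lambda''+C-\lambda\beta,
$$
where $\Lambda''$ is the corresponding block of $\Lambda$. Choose a weight $W''$ with
$$
\|W''\psi\|^2\asymp\|W_\gamma\psi\|^2+\sum_\iota\|\psi_\iota\|_{H^{l_\iota}}^2+r(\beta\psi,\psi).
$$
Then $M''$ is bounded as a form in this norm.

Apply the Gårding inequalities to $u=K(0,\psi)$ and to $\psi$. For $|\theta|\le\frac\pi2+\varepsilon$, a suitable small $\omega$ and large $r$, they give
$$
\operatorname{Re}e^{i\omega}(M''\psi,\psi)\ge c_*''\|W''\psi\|^2.
$$
The term $O(\|\psi\|^2)$ is absorbed because the lower bound of $W_\gamma$ tends to infinity with $r$.

Since $W_\gamma^{-1}\Lambda W_\gamma^{-1}$ is bounded, (1.3) holds with $W=\operatorname{diag}(W_\gamma,W'')$ and $W'=\operatorname{diag}(W_\gamma,W''^{-1})$. So Theorem 4.1 applies. The heat expansion follows from (0.5) by Cauchy's formula. ∎

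We end with the conditions (0.3) for $A=\Delta_X$. Here $\Lambda=\Lambda(\lambda)$ is classical in $(\xi,r^{1/2})$, with principal symbol $(|\xi|^2-\lambda)^{1/2}$.

**Example 5.2.** Consider $\partial_\nu u=\lambda\beta u$, with $\beta$ real and nowhere zero. Its sign may differ between components of $X'$. Then $M_\lambda=\Lambda(\lambda)-\lambda\beta$ is elliptic on the nonreal rays, with weight $|\xi|+r$, and $a_1=\frac12$, $a_2=1$.

At both vertices, $\Lambda(\lambda)$ is a power series in $\lambda$. At the second vertex $\Lambda(0)$ dominates, and (2.5) gives $\rho_2=\operatorname{res}\log\Lambda(0)$. At the first vertex $-\lambda\beta$ dominates. Writing $[\lambda^j]$ for the coefficient of $\lambda^j$, we get
$$
c_0=C_0(\Delta_{X,\mathrm D})-\operatorname{res}\log\Lambda(0)-\frac12\sum_{j=1}^{n-1}\frac1j\,[\lambda^j]\operatorname{res}\bigl(\beta^{-1}\Lambda(\lambda)\bigr)^j. \tag{5.2}
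$$
By (0.2), the second term is the value of $C_0$ for the Steklov problem. So $c_0$ is the sum of the Dirichlet value, the Steklov value and an interaction term.

For a surface, $\Lambda(0)=\Delta_{X'}^{1/2}$ modulo smoothing operators, and $[\lambda^1]\Lambda$ has principal symbol $-1/(2|\xi|)$. Hence, with $\chi(X)$ the Euler characteristic,
$$
\zeta(0)+\nu_0=\frac{\chi(X)}6+\frac1{4\pi}\int_{X'}\frac{ds}\beta.
$$

**Example 5.3.** For the Stefan condition,
$$
M_\lambda=\begin{pmatrix}I&-\Delta_{X'}\\ \Lambda&-\lambda\end{pmatrix}.
$$
Let $\varkappa=(|\xi|^2+r)^{1/2}$ and $h=r+|\xi|^2\varkappa$. Take weights equivalent to $W=\operatorname{diag}(1,h/\varkappa)$ and $W'=\operatorname{diag}(1,1/\varkappa)$. The normalized symbol is bounded. Its determinant is bounded away from zero for $|\theta|<\pi$, because
$$
\bigl|-\lambda+|\xi|^2(|\xi|^2-\lambda)^{1/2}\bigr|\asymp h.
$$
So Theorem 4.1 applies, with $a_1=\frac14$ and $a_2=\frac12$.

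**Example 5.4.** For the Wentzell condition, $M_\lambda=\Lambda+\Delta_{X'}$, and again $a_1=\frac14$, $a_2=\frac12$. Let $n=3$ and $\lambda=-r$.

At the scale $|\xi|\approx r^{1/2}$, the leading symbol of $M^{-1}\partial_rM$ is $\frac12|\xi|^{-2}(|\xi|^2+r)^{-1/2}$. So at the first vertex, the coefficient of $r^{-1/2}$ has principal symbol $\frac12|\xi|^{-2}$, and residue $|X'|/4\pi$. The second vertex has only integer powers of $r$. By (1.5), $\Phi_M$ contains the term
$$
\frac{|X'|}{16\pi}\,r^{-1/2}\log r.
$$
Thus the zeta function of this smooth, local, selfadjoint problem has a double pole at $s=\frac12$, which cannot happen under (0.1). It is nevertheless regular at $0$.

## References

[ADN] S. Agmon, A. Douglis and L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).

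[AV] M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19 (1964).

[BF] J. von Below and G. François, *Spectral asymptotics for the Laplacian under an eigenvalue dependent boundary condition*, Bull. Belg. Math. Soc. Simon Stevin 12 (2005).

[BFK] D. Burghelea, L. Friedlander and T. Kappeler, *Mayer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992).

[BKKN] A. O. Barvinsky, A. Yu. Kamenshchik, C. Kiefer and D. V. Nesterov, *Effective action and heat kernel in a toy model of brane-induced gravity*, Phys. Rev. D 75 (2007).

[BL] J. Brüning and M. Lesch, *On the eta-invariant of certain nonlocal boundary value problems*, Duke Math. J. 96 (1999).

[BS] J. Brüning and R. Seeley, *Regular singular asymptotics*, Adv. Math. 58 (1985).

[DK] R. Denk and M. Kaip, *General Parabolic Mixed Order Systems in $L_p$ and Applications*, Birkhäuser, 2013.

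[DMV] R. Denk, R. Mennicken and L. Volevich, *The Newton polygon and elliptic problems with parameter*, Math. Nachr. 192 (1998).

[DPZ] R. Denk, J. Prüss and R. Zacher, *Maximal $L_p$-regularity of parabolic problems with boundary dynamics of relaxation type*, J. Funct. Anal. 255 (2008).

[DV] R. Denk and L. Volevich, *Elliptic boundary value problems with large parameter for mixed order systems*, Amer. Math. Soc. Transl. Ser. 2, 206 (2002).

[F] M. Faierman, *Eigenvalue asymptotics for a boundary problem involving an elliptic system*, Math. Nachr. 279 (2006).

[G1] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[G2] G. Grubb, *On the logarithm component in trace defect formulas*, Comm. Partial Differential Equations 30 (2005).

[GG] A. Gaarde and G. Grubb, *Logarithms and sectorial projections for elliptic boundary problems*, Math. Scand. 103 (2008).

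[GS] G. Grubb and R. Seeley, *Weakly parametric pseudodifferential operators and Atiyah–Patodi–Singer boundary problems*, Invent. Math. 121 (1995).

[K] A. Kozhevnikov, *Asymptotics of the spectrum of Douglis–Nirenberg elliptic operators on a compact manifold*, Math. Nachr. 182 (1996).

[LP] J.-M. Lescure and S. Paycha, *Uniqueness of multiplicative determinants on elliptic pseudodifferential operators*, Proc. London Math. Soc. 94 (2007).

[M1] R. B. Melrose, *Calculus of conormal distributions on manifolds with corners*, Internat. Math. Res. Notices (1992).

[M2] R. B. Melrose, *The eta invariant and families of pseudodifferential operators*, Math. Res. Lett. 2 (1995).

[S1] R. Seeley, *Singular integrals and boundary value problems*, Amer. J. Math. 88 (1966).

[S2] R. Seeley, *The resolvent of an elliptic boundary problem*, and *Analytic extension of the trace associated with elliptic boundary problems*, Amer. J. Math. 91 (1969).

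[Sc] S. Scott, *The residue determinant*, Comm. Partial Differential Equations 30 (2005).

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

[W] M. Wodzicki, *Local invariants of spectral asymmetry*, Invent. Math. 75 (1984).
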